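\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\len}[1]{\lVert #1\rVert}

\title[Antipodal points in Baumslag--Gersten groups]{Antipodal points in the linear boundary of Baumslag--Gersten groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear boundary of a finitely generated group is a metric space built from the forward orbits $g^\infty$ of its elements of infinite order. Kr\"on, Lehnert and Stein proved that the antipodal points $g^\infty$ and $g^{-\infty}$ are never closer than $\sqrt{1/2}$, and that a distance of at most $\sqrt{12/17}$ occurs in the Baumslag--Gersten groups $G_p$ with $p\geq 20$.

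We give a short proof of their theorem which uses only Britton's Lemma and elementary arithmetic. It applies to all $p\geq 2$ and shows that the distance in their example is exactly $\sqrt{1/2}$. In particular, their lower bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In a word-hyperbolic group, the positive and the negative powers of an element of infinite order converge to two distinct points of the Gromov boundary. The linear boundary of Kr\"on, Lehnert, Seifter and Teufl~\cite{klst} provides such a pair of points in every finitely generated group, and it comes with a metric. This paper is about how close the two points can be.

Let $G$ be a group with a finite generating set $X$ and word metric $d$. For $g\in G$ of infinite order, the \emph{forward orbit} is $g^\infty:=\{g^n:n\in\NN\}$ and the \emph{backward orbit} is $g^{-\infty}:=(g^{-1})^\infty$. Given $\alpha>0$ and $c\in\NN$, the \emph{$(\alpha,c)$-cone} around $g^\infty$ is
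\[
\alpha\cdot g^\infty+c:=\{v\in G: d(v,g^m)\leq\alpha\, d(1,g^m)+c\text{ for some }m\in\NN\}.
\]
For two forward orbits $x$ and $y$, let $s_X(x,y)$ be the infimum of all $\alpha>0$ such that $x\subseteq\alpha\cdot y+c$ and $y\subseteq\alpha\cdot x+c$ for some $c$. Then $t_X:=\sqrt{s_X}$ is a pseudometric with values in $[0,1]$. Identifying orbits at distance $0$ and completing gives the \emph{linear boundary} of $G$; see~\cite{klst}.

\medskip

In a free abelian group, $g^\infty$ and $g^{-\infty}$ are at distance $1$. Kr\"on, Lehnert and Stein~\cite[Theorem~1.2]{kls} showed that in general this distance is at least $\sqrt{1/2}$, and that there are examples in which it is at most $\sqrt{12/17}$. Their examples~\cite[Theorem~4.2]{kls} are the Baumslag--Gersten groups
\[
G_p:=\langle a,t\mid t^{-1}a^{-1}tat^{-1}at=a^p\rangle
\]
with $p\geq 20$, $X=\{a,t\}$ and $g=a$. They expected the same bound for all $p\geq 2$ \cite[Remark~4.4]{kls}, which would include Baumslag's original group $G_2$ from~\cite{baumslag}. We prove their theorem in the following sharp form.

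\begin{theorem}\label{thm:main}\
\begin{enumerate}[(a)]
\item If $G$ is generated by the finite set $X$ and $g\in G$ has infinite order, then $t_X(g^\infty,g^{-\infty})\geq\sqrt{1/2}$.
\item For every $p\geq 2$, the group $G_p$ with generating set $X=\{a,t\}$ satisfies $t_X(a^\infty,a^{-\infty})=\sqrt{1/2}<\sqrt{12/17}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:distance} proves part~(a) and reduces part~(b) to one lemma, which is then established in Sections~\ref{sec:walks} and~\ref{sec:final}.

\medskip

Part~(a) is easy, and our proof is that of~\cite{kls} in condensed form. The simplification concerns the upper bound. In~\cite{kls}, one travels from $a^{-n}$ to $a^{N-n}$, where $N$ is a tower of $p$'s whose height depends on $n$. The length of $a^N$ is determined exactly, and the length of $a^{N-n}$ is estimated by induction on the height of the tower. This involves a family of auxiliary groups and a long case analysis of geodesic words.

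We also travel from $a^{-n}$ to some $a^{N-n}$, but our induction is on the quality of the bound. Each step treats all $n$ at once: if $n$ has $j$ digits in base $p$, and if the previous step assigned $J$ to $j$, then we assign $N=p^J$ to $n$. This gives the successive bounds $1,\frac23,\frac47,\frac8{15},\dots$ for $s_X(a^\infty,a^{-\infty})$. Each of them takes a number of steps which is independent of $n$, so all additive errors are absorbed by the constant $c$ of the cone. Hence no length has to be known exactly, and no towers have to be compared.

The tools have several precedents. The words we use for $a^{p^J}$ are the usual source of distortion in $G_p$; see~\cite{platonov,kls}. Lemma~\ref{lem:walk} is a variant, with a direct proof, of the decomposition of geodesics in~\cite[Lemmas~5.3 and~5.4]{kls}. Reading it as a travelling salesman bound follows the familiar description of word length in wreath products~\cite{parry}. Signed sums of powers have been used to describe geodesics in Baumslag--Solitar groups~\cite{elder,tw}, to solve the word problem of $G_2$ in polynomial time~\cite{muw}, and to bound word lengths from below in iterated Baumslag--Solitar groups~\cite{gillis}. None of these results is assumed here.

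\medskip

We close with notation and the one fact that we quote. When the element $g$ is understood, we write $\len n:=d(1,g^n)$ for $n\in\ZZ$. Thus $d(g^m,g^n)=\len{n-m}$, and we have $\len{-n}=\len n$ and $\len{m+n}\leq\len m+\len n$. Once $p$ is fixed, we say that a positive integer $n$ \emph{has $j$ digits} if $p^{j-1}\leq n<p^j$. Note that then $j\geq 1$.

Britton's Lemma~\cite[Section~IV.2]{ls} is needed in the following form. Let $a$ and $b$ be elements of infinite order of a group $B$. Then $B$ embeds in the HNN-extension $\langle B,t\mid t^{-1}at=b\rangle$. Moreover, suppose that a word in $t^{\pm1}$ and elements of $B$ contains a letter $t^{\pm1}$ and represents an element of $B$. Then it has a subword $t^{-1}ut$ with $u$ representing a power of $a$, or a subword $tut^{-1}$ with $u$ representing a power of $b$, where $u$ is a possibly empty word without letters $t^{\pm1}$.

\section{The distance between antipodal points}\label{sec:distance}

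Theorem~\ref{thm:main} is the combination of a lower bound, Theorem~\ref{thm:lower}, and an upper bound, Theorem~\ref{thm:upper}. We begin with the former.

\begin{theorem}[{\cite[Theorem~4.1]{kls}}]\label{thm:lower}
If $G$ is generated by the finite set $X$ and $g\in G$ has infinite order, then $s_X(g^\infty,g^{-\infty})\geq 1/2$.
\end{theorem}

\begin{proof}
Suppose that $g^{-\infty}\subseteq\alpha\cdot g^\infty+c$. Given $n_0\geq 1$, choose $n\geq n_0$ with $\len n$ as small as possible, and then $m\in\NN$ with $d(g^{-n},g^m)\leq\alpha\len m+c$. Since $\len n\leq\len{n+m}$, we have
\[
\len{n+m}\leq\alpha\len m+c\leq\alpha\bigl(\len n+\len{n+m}\bigr)+c\leq 2\alpha\len{n+m}+c.
\]
As balls in $G$ are finite, $\len{n+m}$ tends to infinity with $n_0$. So $\alpha\geq 1/2$.
\end{proof}

For the rest of the paper we fix $p\geq 2$ and take $G=G_p$, $X=\{a,t\}$ and $g=a$. In particular, $\len n\leq|n|$.

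\begin{theorem}\label{thm:upper}
In $G_p$ we have $s_X(a^\infty,a^{-\infty})\leq 1/2$.
\end{theorem}

\begin{remark}\label{rem:hnn}
The Baumslag--Solitar group $B:=\langle a,b\mid b^{-1}ab=a^p\rangle$ acts on $\QQ$ from the left by the affine maps $a(z)=z+1$ and $b(z)=z/p$. Hence $a$ and $b$ have infinite order in $B$. Eliminating $b$ from $\langle B,t\mid t^{-1}at=b\rangle$ shows that this HNN-extension is $G_p$. Thus $B$ is a subgroup of $G_p$, and $a$ has infinite order in $G_p$.
\end{remark}

All that we need to know about the metric of $G_p$ is contained in the next lemma, whose proof is given in Section~\ref{sec:final}.

\begin{lemma}\label{lem:key}
Let $n$ be a positive integer with $j$ digits, and let $J>j$ be an integer. Then
\begin{enumerate}[(a)]
\item $\len{p^J}\leq 2\len J+5$,
\item $\len n\geq 2\len j-12$, and
\item $\len{p^J-n}\geq\len j+\len{J-j}+\len J-12$.
\end{enumerate}
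\end{lemma}

The bound in (c) has three length terms where the bound in (a) has only two. The theorem follows by iterating this gain.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define $\beta_k$ and $c_k$ for $k\geq 0$ by
\[
\beta_0:=0,\qquad \beta_{k+1}:=1+\beta_k/2,\qquad c_0:=1,\qquad c_{k+1}:=2c_k+22,
\]
so that $\beta_k=2-2^{1-k}$. We show by induction on $k$ that for every integer $n\geq 1$ there is an integer $N>n$ with
\begin{equation}\label{eq:induction}
\len N\leq\len n+c_k\qquad\text{and}\qquad\len{N-n}\geq\beta_k\len N-c_k.
\end{equation}

For $k=0$, take $N:=n+1$. Now assume the claim for $k$, and let $n\geq 1$ have $j$ digits. Applied to $j$, the claim provides $J>j$ with
\[
\len J\leq\len j+c_k\qquad\text{and}\qquad\len{J-j}\geq\beta_k\len J-c_k.
\]
Set $N:=p^J$, so that $N>n$. Parts (a) and (b) of Lemma~\ref{lem:key} give
\[
\len N\leq 2\len J+5\leq 2\len j+2c_k+5\leq\len n+2c_k+17\leq\len n+c_{k+1},
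\]
while parts (c) and (a) give
\begin{align*}
\len{N-n}&\geq\len j+\len{J-j}+\len J-12\\
&\geq(2+\beta_k)\len J-2c_k-12\\
&\geq\beta_{k+1}\bigl(\len N-5\bigr)-2c_k-12\\
&\geq\beta_{k+1}\len N-c_{k+1}.
\end{align*}
In the last line we used $\beta_{k+1}\leq 2$. This completes the induction.

Fix $k\geq 1$, so that $\beta_k\geq 1$. For $n\geq 1$ and $N$ as in~\eqref{eq:induction}, the element $a^{N-n}$ lies in $a^\infty$, and
\[
d(a^{-n},a^{N-n})=\len N\leq\beta_k^{-1}\,d(1,a^{N-n})+c_k.
\]
Therefore $a^{-\infty}\subseteq\beta_k^{-1}\cdot a^\infty+c_k$. Negating all exponents does not change these distances, so also $a^{\infty}\subseteq\beta_k^{-1}\cdot a^{-\infty}+c_k$. Hence $s_X(a^\infty,a^{-\infty})\leq\beta_k^{-1}$, and $\beta_k^{-1}$ tends to $1/2$.
\end{proof}

\begin{remark}
Two steps of the induction already imply the upper bound of~\cite{kls}, since $\beta_2^{-1}=2/3<12/17$.
\end{remark}

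\section{Geodesic words give closed walks}\label{sec:walks}

This section contains the group theory behind Lemma~\ref{lem:key}. We show that a geodesic word for $a^x$ expresses $x$ as a signed sum of powers of $p$, and that it pays both for the summands and for a closed walk through their exponents.

\begin{lemma}\label{lem:walk}
For every $x\in\ZZ$ there are $r\geq 0$, signs $\varepsilon_1,\dots,\varepsilon_r\in\{\pm1\}$ and integers $e_0,\dots,e_{r+1}$ with $e_0=e_{r+1}=0$ such that
\[
x=\sum_{i=1}^r\varepsilon_ip^{e_i}\qquad\text{and}\qquad\len x\geq r+\sum_{i=0}^r\len{e_{i+1}-e_i}.
\]
\end{lemma}

\begin{proof}
Give the letters $a^{\pm1}$ and $t^{\pm1}$ weight $1$. For each $k\in\ZZ$, add a letter $b_k$ of weight $\len k+2$ which represents $b^k=t^{-1}a^kt$. The weight of a word is the sum of the weights of its letters. Each $b_k$ can be replaced by a word in $a^{\pm1},t^{\pm1}$ of the same weight. So for every $n\in\ZZ$, the least weight of a word representing $a^n$ is $\len n$.

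Among the words of weight $\len x$ representing $a^x$, let $w$ have the fewest letters $t^{\pm1}$. If $w$ contains such a letter, then Britton's Lemma yields a subword of one of the following two kinds, where $u$ has no letter $t^{\pm1}$.
\begin{enumerate}[(i)]
\item The subword is $t^{-1}ut$, and $u$ represents $a^k$. Then the subword represents $b^k$ and has weight at least $\len k+2$. Replacing it by $b_k$ removes two letters $t^{\pm1}$ without increasing the weight.
\item The subword is $tut^{-1}$, and $u$ represents $b^k$. Let $b_{k_1},\dots,b_{k_m}$ be the occurrences of added letters in $u$. Comparing slopes in the action of Remark~\ref{rem:hnn} gives $k=\sum_i k_i$, so $u$ has weight at least $\sum_i\len{k_i}\geq\len k$. Thus the subword, which represents $a^k$, has weight greater than $\len k$. Replacing it by a geodesic word for $a^k$ lowers the weight.
\end{enumerate}
Both cases contradict the choice of $w$, so $w$ has no letter $t^{\pm1}$.

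Collecting adjacent powers of $b$ in $w$, and allowing zero exponents, we obtain an equation in $B$ of the form
\[
a^x=b^{k_0}a^{\varepsilon_1}b^{k_1}\cdots a^{\varepsilon_r}b^{k_r},\qquad\text{where }\varepsilon_i=\pm1\text{ and }\len x\geq r+\sum_{i=0}^r\len{k_i}.
\]
Set $e_0:=0$ and $e_{i+1}:=e_i-k_i$ for $0\leq i\leq r$. The left side of the equation acts on $\QQ$ as $z\mapsto z+x$, and the right side as $z\mapsto p^{e_{r+1}}z+\sum_{i=1}^r\varepsilon_ip^{e_i}$. Hence $e_{r+1}=0$ and $x=\sum_{i=1}^r\varepsilon_ip^{e_i}$.
\end{proof}

\section{The proof of Lemma~\ref{lem:key}}\label{sec:final}

It remains to find points which the walk from Lemma~\ref{lem:walk} must pass close to. Call an integer $h\geq 1$ \emph{visible} in $x\in\ZZ$ if $x\equiv\pm y\pmod{p^{h+1}}$ for some positive integer $y$ with $h$ digits.

\begin{lemma}\label{lem:visible}
If $h$ and $H$ are visible in $x$, where possibly $h=H$, then
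\[
\len x\geq\len h+\len{H-h}+\len H-12.
\]
\end{lemma}

\begin{proof}
Write $x=\sum_{i=1}^r\varepsilon_ip^{e_i}$ as in Lemma~\ref{lem:walk}, and let $S$ be the sum of the terms with $e_i\leq h$. The other terms are multiples of $p^{h+1}$, so $S$ is an integer congruent to $\pm y$ modulo $p^{h+1}$, for some $y$ with $h$ digits. As $2y<p^{h+1}$, this forces $|S|\geq y\geq p^{h-1}$. Hence $r\geq 1$, and some term of $S$ has absolute value at least $p^{h-1}/r$. Its exponent $e$ satisfies $h-1-\log_p r\leq e\leq h$, and so
\[
|e-h|\leq\delta:=1+\log_2r.
\]
For the same reason there is an $E\in\{e_1,\dots,e_r\}$ with $|E-H|\leq\delta$.

The sequence $e_0,\dots,e_{r+1}$ starts and ends at $0$ and visits $e$ and $E$ in some order. By Lemma~\ref{lem:walk}, the triangle inequality and the bound $\len n\leq|n|$,
\begin{align*}
\len x&\geq r+\len e+\len{E-e}+\len E\\
&\geq r-4\delta+\len h+\len{H-h}+\len H.
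\end{align*}
Finally, $4\delta=12+4\log_2(r/4)\leq 12+r$, because $\log_2z\leq z$ for all $z>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Part (a) follows from
\[
a^{p^J}=b^{-J}ab^J=(t^{-1}a^{-J}t)\,a\,(t^{-1}a^Jt).
\]
Since $n$ has $j$ digits, $j$ is visible in $n$. So part (b) is Lemma~\ref{lem:visible} with $x=n$ and $h=H=j$.

For part (c), let $x:=p^J-n$. As $J>j$, we have $x\equiv-n\pmod{p^{j+1}}$, so $j$ is visible in $x$. Moreover, $0<n<p^{J-1}$ implies $p^{J-1}\leq x<p^J$. Thus $x$ has $J$ digits, and $J$ is visible in $x$ as well. Now apply Lemma~\ref{lem:visible} with $h=j$ and $H=J$.
\end{proof}

\end{document}
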